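# Large cone angles along a fixed link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Souto proved that every closed orientable 3-manifold carries hyperbolic cone structures with cone angle arbitrarily close to 2π, along a link that depends on the angle. We show that, when each component may have its own angle, the link can be kept fixed if and only if the manifold is aspherical. For toroidal aspherical manifolds our structures also have asymptotically least volume. The obstruction is quantitative and answers two questions of Souto.

## 1. Introduction

Throughout, $M$ is a closed connected orientable 3-manifold. A *cone structure* on $(M,L)$ is a hyperbolic cone-manifold metric whose singular locus is the link $L$, with a cone angle in $(0,2\pi)$ on each component. It is *uniform* if these angles are equal. For prime $M$, let $V(M)$ be the total volume of the hyperbolic pieces of its geometric decomposition. We use geometrization freely. "Atoroidal" refers to embedded tori.

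**Known results.** Souto [So] proved that, for every $\varepsilon$, every $M$ has a uniform cone structure of angle $2\pi-\varepsilon$. His link depends on $\varepsilon$, and he shows that the volumes can be kept bounded. He asked four questions.

1. If $L\subset S^2\times S^1$ meets an essential sphere $n$ times, can the angle exceed $2\pi(n-2)/n$?
2. Does a single link in $S^3$ work for all $\varepsilon$?
3. Can the infimum of the volumes be approached with angles tending to $2\pi$?
4. For prime $M$, does this infimum equal the minimal volume $V(M)$?

A link independent of $\varepsilon$ was known for hyperbolic manifolds [HK], certain doubles (Otal, see [So]), Sol torus bundles [HPS], and double covers of suitable orbifolds [BP, P1, P2]. These manifolds are all geometric or symmetric. Sequences with a fixed link of bounded length are studied in [Ba]. I know of no earlier construction for a general torus decomposition, and no earlier answer to Questions 1 and 2.

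**New results.**

**Theorem 1.**

(a) *$M$ is aspherical if and only if it contains a link $L$ such that, for every $\varepsilon>0$, the pair $(M,L)$ has a cone structure with all angles in $(2\pi-\varepsilon,2\pi)$.*

(b) *If $M$ is aspherical and is not an atoroidal Seifert manifold, these structures can be chosen with volume tending to $V(M)$.*

(c) *Suppose $M$ is aspherical and either is atoroidal or has only JSJ pieces of the following kinds: hyperbolic, (pair of pants)$\times S^1$, or Seifert over $D^2(p,q)$ with $p,q\ge3$. Then the structures in (a) and (b) can be taken uniform, of angle $2\pi-\varepsilon$ for every sufficiently small $\varepsilon$.*

**Theorem 2.** *Let $\alpha$ be the smallest angle of a cone structure on $(M,L)$.*

(a) *If an essential sphere meets $L$ transversely in $n$ points, then $n(2\pi-\alpha)>4\pi$.*

(b) *If $M=S^3$ and $L$ has bridge number $b$, then $\alpha<2\pi(1-1/b)$.*

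**Theorem 3.** *For prime $M$, the infimum of the volumes of all cone structures on $M$ is $V(M)$.*

Theorem 2 answers Questions 1 and 2 negatively. With componentwise angles, Theorem 3 answers Question 4, and Theorem 1(b) answers Question 3 for the manifolds it covers.

Souto considers only uniform structures. In that convention the obstruction holds in full, but I prove existence and the volume statement only in the cases given by Theorem 1(c).

The atoroidal case of existence and the lower bound in Theorem 3 follow from known work. The new ingredients are a gluing theorem (§2) and a mountain pass argument (§4).

## 2. Gluing along tori

A *hyperbolic block* is a compact manifold with nonempty boundary whose interior is complete hyperbolic of finite volume.

Let $B_k$ be a sphere with $k\ge1$ holes centred on the equator. The $k$ equatorial arcs cut it into discs $R_1,R_2$. A *Seifert block* is an oriented Seifert manifold over $B_k$ with marked fibres $c_1,c_2$ over the poles. They have multiplicities $p_1,p_2\geq 1$, and there are no other exceptional fibres. The block comes with numbers $\alpha_i\in(0,2\pi]$ such that
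$$\theta_i:=\frac{\alpha_i}{kp_i}<\pi .$$

**Theorem 4.** *Suppose a nonempty family of disjoint tori cuts $M$ into blocks. Suppose that on any torus with two Seifert sides the two fibres are not isotopic. Then there is a link $L_0$, disjoint from the marked fibres and independent of the $\alpha_i$, with the following property.*

*Given the $\alpha_i$, for all small $\varepsilon>0$ there is a hyperbolic cone metric on $M$ with angle $2\pi-\varepsilon$ along $L_0$, angle $\alpha_i$ along each $c_i$, and no other singularities. As $\varepsilon\to0$, its volume tends to the total volume of the hyperbolic blocks.*

We insert at each torus a long thin neck crossed by two singular strings. Rescaling a degenerating structure in a projective chart is an idea familiar from [P1, D].

### 2.1 Cusp data

**Lemma 5.** *A hyperbolic block contains a family of disjoint simple cusp-to-cusp geodesics with exactly two ends in each cusp.*

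*Proof.* Fix cusp neighbourhoods. Measure a line by the distance between the horoballs at the ends of a lift. Among families with two ends in each cusp, repetitions allowed, take one of least total length.

If two lifts cross, exchange their halves and straighten; at a self-crossing, discard the loop. The four endpoints are distinct, so this gives a shorter family of the same kind. Hence the lines are simple and disjoint, except that a line $e$ may occur twice. In that case $e$ joins two cusps $C\neq C'$ in which no other line ends, and we replace its two copies as follows.

Put $C$ at infinity, with $e$ vertical over $0$. For a primitive vector $\lambda$ of the cusp lattice, let $e(\lambda)$ be the image of the semicircle from $0$ to $\lambda$. The lattice translates of this semicircle miss each other and miss the verticals over lattice points. As $\lambda\to\infty$, the part of $e(\lambda)$ outside any given neighbourhood of $C$ converges to $e$. So for long $\lambda$ the line $e(\lambda)$ is simple and misses $e$ and the other lines. Both its ends lie in $C'$, at points $\pm d\neq0$ of the cusp torus, where $0$ is the end of $e$.

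Now repeat with $C'$ at infinity, using a much longer primitive vector $\lambda'$ whose closed line through $0$ misses $\pm d$. Such vectors exist: in a lattice basis with $d_1\notin\mathbb Z$, one of $(1,n)$ and $(1,n+1)$ works for every $n$. The new line has both ends in $C$ and misses $e(\lambda)$. ∎

To each boundary torus $T$ of a block we attach *cusp data* $(a,u)$, defined up to a common complex factor. Here $a:H_1(T)\to\mathbb C$ is a homomorphism and $u\notin a(H_1(T))$. Orient $T$ as the boundary of the block.

- For a hyperbolic block, $a$ is the translation holonomy. The two ends from Lemma 5 are vertical over $0$ and $u$. We are free to replace $u$ by any point of $\pm u+a(H_1(T))$.
- For a Seifert block, take a positive basis $(A,h)$ with $h$ the fibre. Put $a(A)=1$, $a(h)=0$ and
$$u=\frac{\cos(\theta_1/2)}{\cos(\theta_1/2)+\cos(\theta_2/2)}\in(0,1).\tag{1}$$
Identify the corresponding boundary circle of $B_k$ with $\mathbb R/\mathbb Z$, so that $[0,u]\subset R_1$ and $[u,1]\subset R_2$.

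### 2.2 The necks and the link

Let $T$ be a cutting torus, with data $(a,u)$ from side 0 and $(b,v)$ from side 1. For a basis $(A,B)$ that is positive for side 0, put $a\wedge b=a(A)b(B)-a(B)b(A)$.

As real linear maps, $a$ and $\bar b$ have nonnegative determinant, vanishing exactly on Seifert sides. Together with the hypothesis on fibres, this gives $a\wedge b\ne0$. Rescale so that
$$a\wedge b=-i.\tag{2}$$
Let $H_1(T)$ act on $[0,1]\times\mathbb C$ by
$$\gamma\cdot(s,\zeta)=\big(s,\ \zeta+(1-s)a(\gamma)+s\,\overline{b(\gamma)}\big).\tag{3}$$
By (2), the determinant of $(1-s)a+s\bar b$ is
$$(1-s)^2\det a+s^2\det\bar b+s(1-s).$$
This is positive for $0<s<1$, and also at a hyperbolic end. The *strings* are the segments $\zeta=0$ and $\zeta=(1-s)u+s\bar v$, together with their translates.

**Lemma 6.** *The cusp data can be chosen so that the strings are disjoint over $0<s<1$ for all values of the $\alpha_i$.*

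*Proof.* A collision means that $u-a(\gamma)$ and $\overline{v-b(\gamma)}$ point in opposite directions for some $\gamma$. These directions do not depend on the $\alpha_i$, because the number (1) stays in $(0,1)$. If both sides are Seifert, the two directions are perpendicular by (2).

Otherwise let side 0 be hyperbolic, and put $P=\bar b\circ a^{-1}$. The real part of (2) says that $P$ is symmetric. The determinant formula shows that it is positive semidefinite. Write $\bar v=Px$, and choose $u$ in $\pm u+a(H_1(T))$ as close as possible to $x$.

A collision at $\lambda=a(\gamma)$ gives $0\neq u-\lambda=-tP(x-\lambda)$ with $t>0$. Then $\langle u-\lambda,x-\lambda\rangle<0$, so $2\lambda-u$ is closer to $x$ than $u$ is. This is a contradiction. ∎

The *neck* $Q$ is the quotient of $[s_0,1-s_1]\times\mathbb C$ by (3). Here $s_j=0$ on a hyperbolic side, and $s_j$ is small and positive on a Seifert side.

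The map $(s,\zeta)\mapsto(1-s,\bar\zeta)$ exchanges the roles of the two sides. Multiplying the two sets of data by reciprocal factors changes the model only projectively. So when discussing a Seifert side, we may assume that it is side 0 and that $a(A)=1$. Then $b(h)=-i$, and $h$ acts by $\zeta\mapsto\zeta+is$.

We recover $M$ by attaching the necks to the blocks. On a hyperbolic side we attach by vertical projection. On a Seifert side we match the circles $\operatorname{Re}\zeta=\mathrm{const}$ with the fibres, so that the strings arrive over $0$ and $u$.

Let $L_0$ be the union of the strings, the truncated lines of Lemma 5, and one section over each equatorial arc joining the ends of strings. By Lemma 6 this configuration varies by an isotopy when the $\alpha_i$ vary.

### 2.3 Representations of a neck

Put $\delta=\sqrt\varepsilon$ and $G=PSL_2(\mathbb C)$. View $\mathbb H^3$ as the positive Hermitian matrices up to scale, with action $H\mapsto gHg^*$. The *neck chart* is the projective chart
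$$(s,\zeta)\leftrightarrow\begin{pmatrix}s&\delta\zeta\\ \delta\bar\zeta&1-s\end{pmatrix},\qquad \mathbb H^3=\{\varepsilon|\zeta|^2<s(1-s)\}.$$
The *frame of side 0* is the system of upper half-space coordinates $(w,t)$ given by
$$\frac{s}{1-s}=\varepsilon(|w|^2+t^2),\qquad \frac{\zeta}{1-s}=w.\tag{4}$$
As $\varepsilon\to0$, this change of coordinates converges smoothly to $(w,t)\mapsto(0,w)$. The frame of side 1 is defined in the same way from $(1-s,\bar\zeta)$.

Consider matrices of the form
$$\begin{pmatrix}1+O(\varepsilon)&\delta a\\ \delta b&1+O(\varepsilon)\end{pmatrix},\quad\text{which in the frame of side 0 become}\quad\begin{pmatrix}1+O(\varepsilon)&a\\ \varepsilon b&1+O(\varepsilon)\end{pmatrix}.\tag{5}$$
This form is preserved by products, and $a,b$ are additive modulo $\varepsilon$. In the neck chart such a matrix converges to the transformation in (3).

We have $\pi_1(Q\setminus L_0)=\langle A,B,m_1,m_2\mid ABA^{-1}B^{-1}=m_1m_2\rangle$, where $m_1,m_2$ are counterclockwise meridians of the two segments defining the strings. Let $(a,u,b,v)$ now vary near the given data. Send $\gamma\in\{A,B\}$ to
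$$\begin{pmatrix}r_\gamma+\varepsilon q_\gamma&\delta a_\gamma\\ \delta b_\gamma&r_\gamma-\varepsilon q_\gamma\end{pmatrix},\qquad r_\gamma=\sqrt{1+\varepsilon a_\gamma b_\gamma+\varepsilon^2q_\gamma^2}.$$
Send $m_1$ to $D=\operatorname{diag}(e^{-i\varepsilon/2},e^{i\varepsilon/2})$. Send $m_2$ to $KDK^{-1}$, where $K=\begin{pmatrix}1&\delta u\\ \delta v&1\end{pmatrix}$.

The relation reads $(AB-BA)(BA)^{-1}=m_1m_2-I$. Divide its upper left entry by $\varepsilon$ and its off-diagonal entries by $\varepsilon\delta$. The remaining entry follows from these three by taking determinants. We obtain three equations that are holomorphic in $\varepsilon$. At $\varepsilon=0$ they are equivalent to
$$a\wedge b=-i,\qquad 2(q_Aa_B-q_Ba_A)=i(u-a_A-a_B),\qquad 2(q_Bb_A-q_Ab_B)=-i(v-b_A-b_B).$$
Choose the basis with $a_A\ne0$, and keep $a_A$ fixed. Since $a\wedge b\neq0$, the implicit function theorem solves for $b_B,q_A,q_B$.

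The four remaining parameters correspond at $\varepsilon=0$ to
$$z=(z_0,z_1)=([a_A:a_B:u],[b_A:b_B:v])\in\mathbb{CP}^2\times\mathbb{CP}^2 .$$
Let $z^*$ be the given cusp data. We have constructed representations, depending on $(\varepsilon,z)$, in which meridians rotate by $-\varepsilon$ about their oriented axes. They have two properties.

**(N1)** In the neck chart, the action and the axes converge to (3) and the strings as $(\varepsilon,z)\to(0,z^*)$.

**(N2)** In the frame of side $j$, the representation and the axes are holomorphic in $(\varepsilon,z)$ near $(0,z^*)$. At $\varepsilon=0$ the group acts by translations, the axes are vertical, and the cusp data are $z_j$.

Rescale each frame holomorphically so that a chosen class acts by $w\mapsto w+1$ at $\varepsilon=0$. On a Seifert side we choose the class $A$. Then the picture in the frame of side $j$ at $\varepsilon=0$ depends on $z_j$ alone.

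### 2.4 Extending over the blocks

Assign the two unknowns $z_j$ to the block on side $j$. For each block we find holomorphic equations which guarantee that the neck representations extend over it. We check that:

(∗) The block has as many equations as unknowns. At $\varepsilon=0$ its equations involve only its own unknowns, and the given data are an isolated solution.

**Hyperbolic blocks.** Let $N$ have $c$ cusps, and hence $c$ lines. Add $r$ arcs so that a regular neighbourhood $W$ of $\partial N$, the lines and the arcs is connected and has a handlebody as its complement. This handlebody has genus $g=c+r+1$.

To extend the neck representations over $W\setminus L_0$, we choose an element of $G$ for each added arc. For each line, we choose an element carrying the axis at one end to the reversed axis at the other; this is one parameter. Together with the $z_j$, there are $3r+c+2c=3g-3$ unknowns.

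Near the irreducible holonomy of $N$, the representations of the Heegaard surface group form a complex manifold of dimension $6g-3$. Those extending over the handlebody form a submanifold $G^g$. So extension over $N\setminus L_0$ amounts to $3g-3$ equations.

At $\varepsilon=0$, a solution is a representation of $\pi_1N$ near the holonomy, with parabolic cusp groups. By local rigidity [Th, Ch. 5] it is conjugate to the holonomy, through a change of frame at each cusp. Each axis joins two parabolic fixed points, so the cusp data are the original ones. The changes of frame then commute with $w\mapsto w+1$ and fix $0$, so they are trivial. This proves (∗).

**Seifert blocks.** At each boundary torus use the basis $(A,h)$ and substitute $z_0=[1:\varepsilon\tau:u]$. Every loop representing the fibre then has holonomy $\exp(\varepsilon H)$, with $H\in\mathfrak{sl}_2(\mathbb C)$ holomorphic in all variables. Let $h_1,h_2$ be fibres over $(0,u)$ and $(u,1)$ such that $h_2h_1^{-1}$ is a meridian. Write $H_1,H_2$ for their generators, regarded as quadratic vector fields on $\mathbb C$.

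At $\varepsilon=0$ these fields have leading term $iw^2$, by (5) and $b(h)=-i$. Crossing the strings over $u$ and over $1$ gives
$$H_2(w)-H_1(w)=-i(w-u),\qquad H_1(w-1)-H_2(w)=-i(w-1).$$
Therefore
$$H_1=i\big((w-\tfrac u2)^2+y_1^2\big),\qquad H_2=i\big((w-\tfrac{1+u}2)^2+y_2^2\big),\qquad \tfrac{u^2}4+y_1^2=\tfrac{(1-u)^2}4+y_2^2.\tag{6}$$
The constant term of $H_1$ is $\tau$ plus a function not involving any of the variables $\tau$. So we can choose the base value of $\tau$ to make
$$y_1=\tfrac u2\tan\tfrac{\theta_1}2,\qquad y_2=\tfrac{1-u}2\tan\tfrac{\theta_2}2,\tag{7}$$
where the second equality follows from the first and (1). We can also use $(y_1,y_2)$ as unknowns in place of $(\tau,u)$. For general $\varepsilon$, define $y_i$ by letting $\pm y_i$ be the eigenvalues of $H_i$.

For real parameters, (6) has the following meaning. Let $\mathbb H^2$ be the half-plane over $\mathbb R$, and put $o_1=(u/2,y_1)$ and $o_2=((1+u)/2,y_2)$. Then $H_i$ is an infinitesimal translation along the perpendicular to $\mathbb H^2$ at $o_i$. Along $\mathbb H^2$ it is a nonzero normal field pointing towards $\operatorname{Im}w>0$. The segment $o_1o_2$ is perpendicular to the vertical over $u$. Each vertical string adjacent to $o_i$ subtends at $o_i$ the angle $\theta_i$ determined by (7).

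Remove the poles from $B_k$, and cut along the $k$ meridians through the midpoints of the equatorial arcs. This cuts the complement of $L_0\cup c_1\cup c_2$ in the block into thickened twice-punctured tori, one for each boundary torus $T_j$. They are glued cyclically along once-punctured annuli. The $j$-th gluing identifies the pair of fibres beside the string $0$ of $T_{j+1}$ with the pair beside the string $u$ of $T_j$.

Impose the $2(k-1)$ equations
$$y_i^{(j)}=y_i^{(j+1)}\qquad(i=1,2;\ 1\le j<k).\tag{8}$$
Since $\operatorname{tr}(h_2h_1^{-1})=2\cos(\varepsilon/2)$, the Gram matrix of $(H_1,H_2)$ for the trace form is a function of $(\varepsilon,y_1,y_2)$. The same function gives the Gram matrix of the pair beside the string $0$. It is nondegenerate, because the two axes have no common endpoint.

Let $g_j\in G=SO(\mathfrak{sl}_2)$ be the unique element matching the Gram–Schmidt frames of the two pairs to be identified. It is holomorphic in all variables. When (8) holds, it conjugates one pair to the other, so we obtain a representation of the complement of $L_0\cup c_1\cup c_2$.

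Let $S_i$ be a section loop around $c_i$, and write the meridian of $c_i$ as $S_i^{p_i}h_i^{n_i}$. The holonomy of $S_i$ is a fixed word in the $g_j$ and the neck groups. At $\varepsilon=0$, for real solutions of (8), $g_j$ is the rotation about $o_1$ taking the line $(0,\infty)$ to $(\infty,u)$. Thus $R_i$ develops as a regular ideal $k$-gon about $o_i$, and $S_i$ is a rotation by $\pm k\theta_i(y_1,y_2)$.

Choose a zero $\xi_i$ of $H_i$. Let $\sigma_i$ and $\ell_i$ be the logarithms of the derivatives of $S_i$ and $h_i$ at $\xi_i$, with base values $\pm ik\theta_i$ and $0$. Impose the two filling equations
$$p_i\sigma_i+n_i\ell_i=\pm i\alpha_i.\tag{9}$$
There are now $2k$ equations in $2k$ unknowns. At $\varepsilon=0$, given (8), analytic continuation shows that (9) says $kp_i\theta_i(y_1,y_2)=\alpha_i$. The map $(y_1,y_2)\mapsto(\theta_1,\theta_2)$ is locally invertible, with inverse given by (1) and (7). This proves (∗).

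Altogether we have a holomorphic system of $d$ equations in $d$ unknowns, with an isolated solution at $\varepsilon=0$. An isolated zero of a holomorphic map has positive degree. So for every small $\varepsilon>0$ there is a solution, and these solutions tend to the given one. By van Kampen's theorem they define representations $\rho_\varepsilon$ of the complement of $L_0$ and the marked fibres.

### 2.5 Constructing the metric

We triangulate, place the lifted vertices $\rho_\varepsilon$-equivariantly in $\mathbb H^3\cup\partial\mathbb H^3$, and span geodesic tetrahedra. Vertices of $L_0$ are always placed on their axes.

**Hyperbolic blocks.** Truncate the cusps along polyhedral tori transverse to the vertical rays. Triangulate geodesically, with $L_0$ in the 1-skeleton. Place the vertices so that they converge to their original positions. For small $\varepsilon$ the tetrahedra are positively oriented. By (4), the boundary triangles converge in the neck chart to a straight triangulation of the corresponding end of $Q$.

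**Seifert blocks.** In each $R_i$, join the midpoints of consecutive equatorial arcs. This cuts $B_k$ into two polar $k$-gons and $2k$ quadrilaterals. Divide each quadrilateral by a diagonal, and cone each $k$-gon to its pole.

Over the quadrilaterals choose a section containing $L_0$. Use the standard product triangulation, with one vertex over each base vertex and with midpoints ordered before boundary vertices. Over each $k$-gon, cone the boundary torus to an ideal vertex standing for $c_i$. Every tetrahedron now has the form $(x,hx,y,z)$, where $h$ is a fibre loop and $x,y,z$ lie over the corners of a base triangle.

Place the vertices as follows.

- The ideal vertices go to the points $\xi_i$.
- The vertices over midpoints converge to the feet of the perpendiculars from the $o_i$ to the strings.
- The boundary vertices converge, in the neck chart, to the points of the strings at level $s_0$.

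View the tetrahedra over a $k$-gon in a Klein model in which $\mathbb H^2$ is the horizontal equatorial plane. The direction from $x$ to $hx$ tends to that of $H_i$, which is vertical. The base triangle tends to the triangle spanned by $o_i$ and two consecutive feet. This triangle is nondegenerate, since its angle at $o_i$ is $\theta_i<\pi$.

View the tetrahedra over a quadrilateral in the neck chart. The direction from $x$ to $hx$ tends to $\partial/\partial\operatorname{Im}\zeta$. At boundary vertices this follows from (3), and at midpoints from (4) and (6). In the $(s,\operatorname{Re}\zeta)$-plane the quadrilateral tends to a trapezoid with parallel sides at $s=0$ and $s=s_0$. This trapezoid is convex because $s_0$ is small.

In both cases the sign of $\det(hx-x,\,y-x,\,z-x)$ is eventually determined by the orientation of the base triangle. In $\mathbb H^2$, the point $o_i$ and the cusp lie on opposite sides of the segment joining the two feet, so these orientations are coherent. Hence all the tetrahedra are positively oriented. The boundary triangles again converge to a straight triangulation of the end of $Q$.

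**Necks.** Triangulate $Q$ affinely, with the strings in the 1-skeleton, subdividing the two boundary triangulations just obtained. Place the vertices so that they converge in the neck chart to their model positions. Additional boundary vertices are placed on the corresponding edges or faces of the blocks. Interior vertices lie in $\mathbb H^3$ for small $\varepsilon$. By (N1), the tetrahedra are positively oriented.

**Edge angles.** Glue all the tetrahedra. The holonomy shows that the total angle is congruent modulo $2\pi$ to $-\varepsilon$ at edges of $L_0$, and to $0$ at other edges. To find the actual values, note that whether a sum of consecutive dihedral angles exceeds a given multiple of $\pi$ is projectively invariant.

Consider first a non-fibre edge of a Seifert block. Over each adjacent base triangle, the tetrahedra around this edge form a wedge. In the charts used above, the two extreme faces of the wedge tend to opposite vertical half-planes, and the intermediate faces stay on one side. So the Euclidean angle of the wedge tends to $\pi$.

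At a fibre edge, the dihedral angles tend to the angles of the base triangles. Over a boundary vertex these sum to $\pi$ in the neck chart. Over a midpoint they sum to $2\pi$ in $\mathbb H^2$, where the boundary vertices tend to the cusps.

It follows that every edge is of one of two kinds.

1. In some chart its total angle tends to $2\pi$. Then its hyperbolic angle lies in $(\pi,3\pi)$. This covers the interior edges of hyperbolic blocks and of necks, the fibre edges over midpoints, and all edges of $L_0$.
2. It is the common edge of two wedges, each of angle in $(0,2\pi)$. Then its angle lies in $(0,4\pi)$. This covers the remaining edges, including those between a block and a neck.

So the angle is $2\pi-\varepsilon$ along $L_0$ and $2\pi$ elsewhere.

**Vertices.** The link of a finite vertex is a spherical metric on $S^2$, either without cone points or with two of angle $2\pi-\varepsilon$. It is therefore round or the standard suspension [Tr].

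The link of the ideal vertex at $c_i$ is a similarity torus. Seen from the axis of $h_i$, each of its $k$ section edges subtends an angle tending to $\theta_i$, and each fibre edge an angle tending to $0$. Its logarithmic holonomies are therefore $\sigma_i$ and $\ell_i$, up to a common sign. By (9) and Thurston's description of the completion [Th, Ch. 4], completing the metric adds the circle $c_i$ with cone angle $\alpha_i$. This is the required metric on $M$.

### 2.6 Volume

The volumes of the truncated hyperbolic blocks converge to their original values. The tetrahedra over the polar $k$-gons flatten, so their volumes tend to $0$.

Every other tetrahedron lies in a region $|\zeta|\le R$ of a neck chart. There the volume element is a constant multiple of
$$\frac{\varepsilon\,ds\,d^2\zeta}{(s(1-s)-\varepsilon|\zeta|^2)^2}.$$
For large $C$, the part with $C\varepsilon\le s\le1-C\varepsilon$ has volume $O(1/C)$, uniformly in $\varepsilon$.

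In the frame of side 0, the vertices with $s\to0$ converge in $\mathbb H^3$, and the other vertices have height tending to infinity. So the part of a tetrahedron with $s\le C\varepsilon$ stays in a compact set. Its volume tends to that of the corresponding part of the cone from $\infty$ over the convergent vertices.

On a hyperbolic side these cones fill the truncated-off cusp. On a Seifert side they have volume zero. The same holds on side 1. Letting $C\to\infty$ completes the proof of Theorem 4. ∎

## 3. Existence and least volume

We prove all of Theorem 1 except the necessity of asphericity, and then Theorem 3.

**Toroidal aspherical manifolds.** Cut $M$ along a maximal family of disjoint non-parallel incompressible tori. Each piece is hyperbolic, or is Seifert over a pair of pants, an annulus with at most one cone point, or a disc with two cone points.

Wherever two fibres match, insert $T^2\times I$ fibred with a different slope. After marking regular fibres where necessary, all Seifert pieces are Seifert blocks with $kp_i\ge2$.

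Set $\alpha_i=2\pi$ if $kp_i\ge3$, and $\alpha_i=2\pi-\varepsilon'$ if $kp_i=2$. Let $L$ be the union of $L_0$ and the marked fibres of the second kind. This link does not depend on $\varepsilon'$. Letting $\varepsilon'\to0$, with $\varepsilon$ sufficiently small for each $\varepsilon'$, Theorem 4 gives existence in (a), and also (b).

In the toroidal case of (c), use the JSJ decomposition itself. Adjacent fibres do not match, and all $kp_i\ge3$. So $L=L_0$ and the structures are uniform.

**Atoroidal aspherical manifolds.** If $M$ is hyperbolic, take a shortest closed geodesic. The angle along it can be decreased slightly from $2\pi$, since cone structures with angles at most $2\pi$ are locally parametrized by their angles [HK]. The volume varies continuously.

Otherwise $M$ is Seifert over a sphere with three cone points, and is neither spherical nor flat. It is the double cover of $S^3$ branched over a Montesinos link of length three. This link is hyperbolic, because the non-hyperbolic ones have spherical or flat double covers [Oe, FG].

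The set of angles of uniform structures on this link contains all small angles [Th] and is open [HK]. By [BP, Theorem A], if the angles increase to a limit $\alpha<\pi$, one of three things happens:

- a subsequence converges to a cone structure of angle $\alpha$;
- some embedded sphere meets the link in three points;
- there is a Euclidean cone structure of angle $\alpha$.

The second is impossible in $S^3$. The third would lift to a singular metric of nonnegative curvature on $M$. But by the splitting theorem, a nonnegatively curved Alexandrov metric on a closed aspherical manifold is flat. So every $\alpha<\pi$ occurs, and lifting gives every angle below $2\pi$ on $M$.

**Proof of Theorem 3.** The lower bound is noted in [So]. A cone metric can be smoothed near $L$, with arbitrarily small change in its volume and in the lower curvature bound $-1$. Perelman's theorem that scalar curvature $\ge-6$ forces volume $\ge V(M)$ then applies (see [AST]).

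The upper bound follows from Theorem 1(b), unless $M$ is Seifert over $S^2$ with at most three exceptional fibres. In that case cut $M$ along a vertical torus into two Seifert blocks with $k=1$, and insert a differently fibred $T^2\times I$. Take all $\alpha_i=\pi/2$. Theorem 4, which does not require incompressible tori, gives volumes tending to $0=V(M)$. ∎

## 4. The obstruction

Theorem 2 completes the proof of Theorem 1(a). Indeed, a non-aspherical $M$ either contains an essential sphere or is finitely covered by $S^3$, and cone structures lift to covers.

To prove Theorem 2, let $S$ be the essential sphere in (a), or a bridge sphere with $n=2b$ in (b). Put $\beta=\alpha/2\pi$ and suppose, for a contradiction, that
$$n(1-\beta)\le2.\tag{10}$$

The complement $M\setminus L$ admits a complete finite-volume hyperbolic metric [Ko]. Hence $n\ge3$. By residual finiteness there is also a finite regular cover branched over $L$, with all branching orders at least 4 and all cone angles above $2\pi$. Its universal cover $X$ is a locally compact CAT($-1$) space. We have $M=X/\Gamma$ for a group $\Gamma$ acting properly and cocompactly.

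We use the following facts about harmonic (locally energy minimizing) maps from surfaces to $X$.

**(H1)** [GS, KS] They have interior Lipschitz bounds in terms of energy, and holomorphic Hopf differentials. Locally uniform limits are harmonic, and the energies and pull-back tensors converge locally.

**(H2)** [GS] A nonconstant harmonic map $f$ of a disc has an order $\nu\ge1$ at $0$, and $|\nabla f|(w)\le C|w|^{\nu-1}$. Its rescalings subconverge, as in (H1), to a nonconstant harmonic map into the tangent cone at $f(0)$, homogeneous of degree $\nu$.

**(H3)** [Me] If $f$ is nonconstant, harmonic and weakly conformal, its conformal factor $\lambda$ satisfies $\Delta\log\lambda\ge2\lambda$ weakly.

**Lemma 7.** *Let $\Omega$ be the Riemann sphere with at most $n$ punctures. Let $f:\widetilde\Omega\to X$ be harmonic, weakly conformal, equivariant for a homomorphism $\pi_1\Omega\to\Gamma$, and of finite energy on $\Omega$. Then $f$ is constant.*

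*Proof.* Suppose not. Finite energy gives loops around each puncture with arbitrarily short image. So the holonomy there has finite order $k$. Take a local coordinate $z$ at the puncture and put $z=w^k$. Then $f$ is single-valued in $w$. It extends harmonically over $w=0$, since it has finite energy and a point has zero capacity.

We claim that its order satisfies $\nu\ge k\beta$. This is clear if $k=1$. Otherwise $f(0)$ lies over a component of $L$, of angle $\alpha'\ge\alpha$. The tangent cone is $\mathbb R\times C$, with $C$ a flat cone. The holonomy fixes the first factor and rotates $C$ by a nontrivial multiple of $\alpha'$.

The first component of the tangent map is a homogeneous harmonic polynomial invariant under $w\mapsto e^{2\pi i/k}w$. If it is nonzero, then $\nu\ge k$.

If it is zero, the second component is conformal. Away from the apex it is then locally $cw^\nu$ or $c\bar w^\nu$. Its distance from the apex is therefore a positive constant on the unit circle, and it turns at constant angular speed $\nu$. By equivariance, $2\pi\nu/k$ is a positive multiple of $\alpha'$. This proves the claim.

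By (H2), $\lambda\le C|z-z_j|^{2\beta-2}$ near each puncture $z_j$. Choose the global coordinate $z$ so that $\infty$ is not a puncture. By (H3), the function
$$\psi=\log\lambda+(2-2\beta)\sum_j\log|z-z_j|$$
is subharmonic off the punctures. It is bounded above near them, so it is subharmonic on $\mathbb C$. Since $\lambda=O(|z|^{-4})$ at infinity, (10) makes $\psi$ bounded above, hence constant. This contradicts $\Delta\psi\ge2\lambda\not\equiv0$. ∎

The sphere $S$ inherits the structure of a hyperbolic orbifold with $n$ cone points. Its inclusion lifts to a map $\widetilde S\to X$, equivariant for a homomorphism $\rho:\pi_1^{\rm orb}S\to\Gamma$. Call Lipschitz $\rho$-equivariant maps *admissible*. They descend to Lipschitz maps $S\to M$. Any two are joined by an admissible geodesic homotopy, along which energy is convex. We normalize energy so that it bounds area.

For a conformal structure $\kappa$ on $S$, let $E(\kappa)$ be the least energy of an admissible map. It is attained by a harmonic map $f_\kappa$ [KS]. (Translate a uniformly Lipschitz minimizing sequence by $\Gamma$, and pass to a subsequence on which the conjugated holonomy is constant.) Let $\Phi_\kappa$ be its Hopf differential.

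As a function on the Teichmüller space of the $n$-pointed sphere, $E$ is differentiable, and its differential is a fixed nonzero multiple of $\Phi_\kappa$ [We].

This differential is continuous. Indeed, as $\kappa'\to\kappa$, the maps $f_{\kappa'}$ form a minimizing sequence for $\kappa$. Comparison with the midpoint map gives $\int(|\partial_Zf_\kappa|-|\partial_Zf_{\kappa'}|)^2\to0$ for each unit direction field $Z$. So the Hopf differentials converge in $L^1$.

**Lemma 8.** *For $0<e_0<e_1$, the norm $\|\Phi_\kappa\|_1$ has a positive lower bound on $\{e_0\le E\le e_1\}$.*

*Proof.* Suppose that $\|\Phi\|_1\to0$ along a sequence in this set. A subsequence of the pointed spheres converges to a nodal curve. Removing the nodes and marked points from it leaves spheres with at most $n$ punctures each.

On each of these, translate the maps by $\Gamma$ and pass to a subsequence. By (H1) and properness, the holonomy becomes constant, and the maps converge to a weakly conformal harmonic map of finite energy. This limit is constant by Lemma 7. So energies and Lipschitz constants tend to $0$ on compact sets.

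What remains of the surface consists of cylinders $[0,T]\times S^1$, with $T\to\infty$ at the nodes and $T=\infty$ at the marked points. The holonomy around such a cylinder moves the image of its boundary by $o(1)$. So it has finite order, and it fixes a point within $o(1)$ of the image of each boundary circle.

If $T=\infty$, interpolate to that fixed point on a unit cylinder and continue by a constant map. By minimality, the energy on the cylinder tends to $0$.

If $T<\infty$, let $d$ be the distance between the two fixed points. Interpolate to them on unit cylinders at both ends, and follow the geodesic between them in the middle. Minimality and the Cauchy–Schwarz inequality give, in coordinates $(t,\phi)$,
$$\int(|f_t|^2+|f_\phi|^2)\le\frac{2\pi d^2}{T-2}+o(1),\qquad \int|f_t|^2\ge\frac{2\pi(d-o(1))_+^2}{T}.$$
So $d^2/T$ is bounded and $\int|f_\phi|^2\to0$. Since $|f_t|^2-|f_\phi|^2\le4|\Phi|$, the whole energy on the cylinder tends to $0$.

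Thus $E\to0$, contradicting $E\ge e_0$. ∎

The Teichmüller metric is a complete Finsler metric, dual to the $L^1$ norm. By Lemma 8, a pseudo-gradient flow carries any compact set into $\{E<e\}$ in finite time, without increasing $E$. Teichmüller space is connected. Hence **for every $e>0$, the set $\{E<e\}$ is nonempty and path connected.**

**Proof of Theorem 2(a).** The sphere $S$ is now homotopic in $M$ to Lipschitz spheres of arbitrarily small area. By the isoperimetric inequality for small cycles, such a sphere lifts to a null-homologous sphere in $\widetilde M$. By the Hurewicz theorem it is null-homotopic. This contradicts the assumption that $S$ is essential. ∎

**Proof of Theorem 2(b).** On each side of the bridge sphere choose a spine of the trivial tangle: a tree with one leaf on each strand. This gives a Lipschitz sweepout $F:S\times[0,1]\to S^3$. It maps the two ends to the trees and is a homeomorphism elsewhere, and the marked points trace out $L$. It lifts to a homotopy of admissible maps.

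The end maps $F_0,F_1$ have zero area. Hence they have energy below $e$ for suitable conformal structures $\kappa_0,\kappa_1$. To find these, add a small multiple of a background metric to the pull-back tensor and approximate smoothly.

Join $\kappa_0$ to $\kappa_1$ by a path of conformal structures with $E<e$. Subdivide it so that on each subinterval a single admissible map has energy below $e$. Join consecutive maps, starting with $F_0$ and ending with $F_1$, by geodesic homotopies. By convexity we obtain a Lipschitz homotopy $F'$ from $F_0$ to $F_1$ through admissible maps of area below $e$. Since $X$ is CAT(0), $F'$ is homotopic to $F$ relative to the ends.

Let $\omega$ be a smooth volume form on $S^3$ of total volume 1, and put
$$v(t)=\int_{S\times[0,t]}(F')^*\omega .$$
Then $v$ is continuous, $v(0)=0$ and $v(1)=\pm1$. For small $e$, however, each cycle $F'_t(S)$ bounds an integral 3-chain of volume below $1/4$. So $v(t)$ always lies within $1/4$ of an integer, a contradiction. ∎
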